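# A short proof of the Kolb–Savov criterion for perpetual integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolb and Savov showed that a perpetual integral $\int_0^\infty f(X_s)\,ds$ of a Lévy process is almost surely finite exactly when $f$ is integrable against the potential measure outside some transient set. We give a one-page proof. The hard implication follows from a pathwise inequality, the strong Markov property and the inner regularity of a finite measure. The proof needs no continuity or monotonicity of $f$ and no drift assumption. With two constants changed, it also gives the integral test of Baguley, Döring and Kyprianou for standard Markov processes.

## 1. The theorem

Let $\xi$ be a Lévy process in $\mathbb R^d$ with $\xi_0=0$, càdlàg paths and the usual completed filtration $(\mathcal F_t)$. Fix $x\in\mathbb R^d$ and put $X_t=x+\xi_t$. The potential measure of $X$ is $U_x(A)=\int_0^\infty \mathbb P(X_t\in A)\,dt$. Thus, for Borel $g\ge 0$,
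$$
\int g\,dU_x=\mathbb E\int_0^\infty g(X_t)\,dt. \tag{1}
$$
We use the convention $0\cdot\infty=0$. A Borel set $F$ is *transient* ($\mathbb P^x$-transient in [KS]) if, almost surely, $X_t\notin F$ for all sufficiently large $t$.

**Theorem 1.** *Let $f:\mathbb R^d\to[0,\infty]$ be Borel, and suppose that*
$$
\int_0^n f(X_s)\,ds<\infty\quad\text{a.s. for every } n\in\mathbb N. \tag{2}
$$
*Put $I=\int_0^\infty f(X_s)\,ds$. The following are equivalent.*

- (a) $\mathbb P(I<\infty)>0$.
- (b) $\mathbb P(I<\infty)=1$.
- (c) *There is a transient Borel set $F$ with $\int_{F^c}f\,dU_x<\infty$.*

Condition (2) holds for every locally bounded $f$, since a càdlàg path is bounded on bounded time intervals.

The main theorem of Kolb and Savov [KS, Theorem 2.1] is the case where $d=1$, $\xi_t\to+\infty$, and the measurable function $f$ is locally bounded and either continuous or ultimately non-increasing. With $E=F^c$, it says that (a) fails if and only if (c) fails, and that (c) implies (b). Theorem 1 also covers their extension [KS, Corollary 2.1].

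**A point of notation.** In [KS] the test integral is printed as $\int_E f(x+y)\,U(dy)$, where $U=U_0$. Their proof identifies it with $\mathbb E\int_0^\infty (f\mathbf 1_E)(x+\xi_s)\,ds$. So the intended domain of integration is $\{y:x+y\in E\}$, and the integral is $\int_E f\,dU_x$, as in (c). The theorem is also quoted in this form in [BDK].

For $x=0$ there is no difference, but for $x\ne0$ the shift is necessary. Take a Poisson process, $x=\frac12$, $f\equiv1$ and $E=\frac12+\mathbb Z$. Then $E^c$ is transient and $U(E)=0$, yet $I=\infty$.

## 2. Previous results and what is new

Erickson and Maller [EM] gave an integral test for ultimately non-increasing $f$. Döring and Kyprianou [DK] gave one for Lévy processes with local times and finite positive mean. The use of exceptional sets comes from Batty's work on Brownian motion [Ba]; see [GH] for an analytic counterpart.

I know of two earlier proofs of the Kolb–Savov criterion.

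1. Kolb and Savov [KS] adapt Batty's method. They cut the path at the times when the integral reaches $a,2a,3a,\dots$, show that these times are announceable, and deduce a first-moment bound. They then localise this bound to a level set of $y\mapsto\mathbb P(\int_0^\infty f(y+\xi_s)\,ds\le a)$. Their argument needs this level set to be closed, which is the source of their regularity assumptions on $f$.

2. Baguley, Döring and Kyprianou [BDK, Section 2] have the most general results, for measurable $f$ and standard Markov processes. They view $I$ as the explosion time of a time-changed process. They work within the potential theory of Markov processes, including the strong Markov property of time changes and the fine topology.

**What is new is the proof.** Measurable integrands are already treated in [BDK], and I use the same level sets as [KS]. Two observations remove most of the earlier argument.

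- The first-moment bound holds path by path if one looks at the *last* unit of the integral. No cutting of the path or time change is needed (Step 1).
- The exceptional set matters to the integral test only up to a $U_x$-null set. It can therefore be replaced by a countable union of compact subsets, and no regularity of the level set has to be proved (Step 3).

The proof uses Tonelli's theorem, monotone convergence and three textbook facts.

**(F1) Strong Markov property** [Be, Section I.2]. Let $T$ be a stopping time. On $\{T<\infty\}$, the conditional law of $(\xi_{T+s}-\xi_T)_{s\ge0}$ given $\mathcal F_T$ is the law of $\xi$. For compact $K$ and $n\ge0$, the entrance time $\inf\{t\ge n:X_t\in K\}$ is a stopping time.

**(F2) Inner regularity** [R, Theorem 2.18]. Let $\mu$ be a finite Borel measure on a locally compact, second countable Hausdorff space. Every Borel set $B$ contains compact sets $K_1\subseteq K_2\subseteq\cdots$ with $\mu(B\setminus\bigcup_jK_j)=0$.

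**(F3) Hewitt–Savage law** [HS]. An event that is determined by an i.i.d. sequence and is invariant under finite permutations of that sequence has probability $0$ or $1$.

## 3. Proof of Theorem 1

Write $R_t=\int_t^\infty f(X_s)\,ds$ for the part of the integral that remains at time $t$.

### (b) implies (c)

Define
$$
p(y)=\mathbb P\Big(\int_0^\infty f(y+\xi_s)\,ds\le1\Big),\qquad B=\{y: p(y)<\tfrac12\}.
$$
The function $p$ is Borel by Tonelli's theorem. By (F1), for every stopping time $T$,
$$
\mathbb P(R_T\le 1\mid\mathcal F_T)=p(X_T)\quad\text{on }\{T<\infty\}. \tag{3}
$$

**Step 1: $f$ is integrable off $B$.** Fix a path and let $J=\{t\ge0:R_t\le1\}$. If $J$ is non-empty, choose a non-increasing sequence $t_k\in J$ tending to $\inf J$. Monotone convergence gives $\int_J f(X_t)\,dt\le\lim_k R_{t_k}\le1$. Thus, on every path,
$$
\int_0^\infty f(X_t)\,\mathbf 1_{\{R_t\le1\}}\,dt\le1 .
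$$
Take expectations, and use (3) at the constant time $t$ and then (1):
$$
1\ \ge\ \int_0^\infty\mathbb E\big[f(X_t)\,p(X_t)\big]\,dt\ =\ \int fp\,dU_x\ \ge\ \frac12\int_{B^c}f\,dU_x. \tag{4}
$$

**Step 2: late visits to compact subsets of $B$ are unlikely.** Let $K\subseteq B$ be compact, let $n\ge0$, and put $T=\inf\{t\ge n:X_t\in K\}$. On $\{T<\infty\}$ we have $R_T\le R_n$, and $X_T\in K$ by right-continuity. So (3) gives
$$
\mathbb P(R_n>1)\ \ge\ \mathbb P(T<\infty,\ R_T>1)\ =\ \mathbb E\big[1-p(X_T);\,T<\infty\big]\ \ge\ \frac12\,\mathbb P(T<\infty). \tag{5}
$$

**Step 3: discard a null set.** The probability measure $\mu=\int_0^\infty e^{-t}\,\mathbb P(X_t\in\cdot)\,dt$ has the same null sets as $U_x$. By (F2), there are compact sets $K_1\subseteq K_2\subseteq\cdots\subseteq B$ whose union $F$ satisfies $U_x(B\setminus F)=0$. By (4),
$$
\int_{F^c}f\,dU_x=\int_{B^c}f\,dU_x\le2 .
$$
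The event $\{X_t\in F\text{ for some }t\ge n\}$ is the increasing union of the corresponding events for the sets $K_j$. Hence (5) gives
$$
\mathbb P(X_t\in F\text{ for some }t\ge n)\le 2\,\mathbb P(R_n>1).
$$
Under (b), $R_n\to0$ almost surely, so the right side tends to $0$ as $n\to\infty$. The probability that $X$ visits $F$ at arbitrarily large times is therefore $0$. So $F$ is transient, and (c) holds.

### (c) implies (b)

Split the integral as
$$
I=\int_0^\infty(f\mathbf 1_{F^c})(X_s)\,ds+\int_0^\infty(f\mathbf 1_{F})(X_s)\,ds .
$$
The first term has finite mean by (1). Almost surely, the second integrand vanishes for all large $s$, so the second term is finite by (2).

### (a) is equivalent to (b)

The path segments $Z_k=(\xi_{k+s}-\xi_k)_{0\le s\le1}$, $k\ge0$, are i.i.d. and determine $X$ by concatenation. Permuting $Z_0,\dots,Z_{m-1}$ does not change $X_t$ for $t\ge m$. The event $\{R_n<\infty\text{ for all large }n\}$ is therefore invariant under finite permutations, and it has probability $0$ or $1$ by (F3). By (2), it coincides almost surely with $\{I<\infty\}$. ∎

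## 4. The same proof for Markov processes

Steps 1–3 use the Lévy assumption only through the strong Markov property, so they also prove the general integral test of [BDK]. This section is not needed for Theorem 1.

As in [BDK], let $(X,\mathbb P_y)$ be a standard Markov process on a locally compact, second countable Hausdorff space $S$, possibly with finite lifetime. We use only the following properties:

- the paths are right-continuous;
- the laws $\mathbb P_y$ depend Borel measurably on $y$;
- the strong Markov property holds at constant times and at entrance times of compact sets.

Functions on $S$ are set to $0$ at the cemetery. Define $I$ and $R_t$ as before, and let $U_x$ be the potential measure on $S$ under $\mathbb P_x$.

**Theorem 2** (Baguley–Döring–Kyprianou). *Let $f:S\to[0,\infty]$ be Borel and let $x\in S$. Then $\mathbb P_x(I<\infty)>0$ if and only if there is a Borel set $F\subseteq S$ with*
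$$
\mathbb P_x(X\text{ never visits }F)>0\qquad\text{and}\qquad\int_{S\setminus F}f\,dU_x<\infty .
$$

*Proof.* Suppose such an $F$ exists. On the event that $X$ never visits $F$, the integral $I$ equals $\int_0^\infty(f\mathbf 1_{S\setminus F})(X_s)\,ds$, which has finite mean. Hence $\mathbb P_x(I<\infty)>0$.

Conversely, choose $0<a<\infty$ and $0<c<1$ with $\mathbb P_x(I\le a)>c$. Put $p(y)=\mathbb P_y(I\le a)$ and $B=\{y\in S:p(y)<c\}$. With the threshold $a$ in place of $1$, Step 1 gives
$$
c\int_{S\setminus B}f\,dU_x\le a .
$$
For compact $K\subseteq B$, Step 2 with $n=0$ gives
$$
(1-c)\,\mathbb P_x(X\text{ visits }K)\le\mathbb P_x(I>a).
$$
As in Step 3, let $F$ be an increasing union of compact subsets of $B$ with $U_x(B\setminus F)=0$. Then $\int_{S\setminus F}f\,dU_x\le a/c$, and
$$
\mathbb P_x(X\text{ visits }F)\le\frac{\mathbb P_x(I>a)}{1-c}<1. \qquad ∎
$$

## 5. Comparison and credit

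The table shows what replaces each part of the original proof. The numbering is that of the arXiv version of [KS].

| Task | In [KS] | Here |
|---|---|---|
| Finite potential on the level set | Announceable times, Batty's moment estimate and its localisation (Lemmas 4.1–4.3 and 4.5) | One pathwise inequality and its expectation (4) |
| Closedness of the level set | Approximation by step functions, under assumptions on $f$ (Lemma 4.4, Corollary 4.1) | Not needed, because a null set is discarded |
| Visits to the complement of the level set | Lemma 4.6 | Inequality (5) |

The gain does not come from citing stronger results. The proof in [KS] also uses (F1), and it uses (F3) through [DK]. The only additional input here is (F2).

Step 2 is the first-entrance argument of [KS, Lemma 4.6], started at time $n$; it has the same form as the proof of Ottaviani's maximal inequality. The use of the Hewitt–Savage law follows [DK]. Step 1 is an analogue of the classical Feynman–Kac identity for the gauge function $y\mapsto\mathbb E_y[e^{-I}]$, with the cutoff $\mathbf 1_{\{r\le1\}}$ in place of $e^{-r}$. For that identity see [SV, Section 3] and [ST, Proposition 3.1].
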